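\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[colorlinks,breaklinks]{hyperref}

\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Xb}{\mathbf{X}}
\newcommand{\ep}{\epsilon}
\newcommand{\del}{\delta}
\newcommand{\Del}{\Delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\imp}{\Rightarrow}
\newcommand{\dist}{\operatorname{dist}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{rmks}[thm]{Remarks}
\newtheorem{prob}[thm]{Problem}

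\begin{document}

\title[Eigenvalues of nonsingular actions]{The eigenvalue groups of nonsingular actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the eigenvalue groups of ergodic nonsingular transformations are exactly the $H_2$-groups $\{\la\in\T:\sum_j a_j|1-\la^{n_j}|^2<\infty\}$. This solves a problem arising from work of Aaronson--Nadkarni and Host--M\'ela--Parreau. The result holds for every second countable locally compact abelian group, and for flows it determines the range of Connes' invariant $T(M)$. It follows from a stronger fact: every ergodic action of such a group has the same eigenvalues, in all Polish abelian groups at once, as an action of product type. We also prove that, for these groups, ergodicity with isometric coefficients can be tested on reflexive Banach spaces.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

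Let $G$ be a second countable locally compact abelian group. By a {\em $G$-system} $\Xb=(X,\Bcal,\mu,\{T_g\}_{g\in G})$ we mean a measurable action of $G$ on a standard probability space in which each $T_g$ carries $\mu$ to an equivalent measure. For an ergodic $G$-system the obstruction to weak mixing is its group of eigenvalues. When $\mu$ is invariant this group is countable, and every countable subgroup of $\hat G$ occurs. In the nonsingular case it may be uncountable, and our aim is to determine which groups occur.

Throughout, $A$ denotes a Polish abelian group with a complete invariant metric $d\le1$, and $\|a\|=d(a,0)$. Abelian groups other than the circle $\T$ and its subgroups are written additively. We use the following notions.

\begin{defn}
Let $\Xb$ be a $G$-system.
\begin{enumerate}
\item
A continuous homomorphism $\chi:G\to A$ is an {\em eigenvalue} of $\Xb$ if there is a Borel map $\phi:X\to A$, an {\em eigenfunction}, such that for every $g\in G$
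$$
\phi(T_gx)=\chi(g)+\phi(x)\quad\text{a.e.}
$$
These eigenvalues form a group $e(\Xb,A)$. The {\em eigenvalue group} of $\Xb$ is $e(\Xb)=e(\Xb,\T)\subset\hat G$.
\item
An {\em $H_2$-group} is a subgroup of $\hat G$ of the form
$$
\Big\{\chi\in\hat G:\ \sum_{j=1}^\infty a_j\,|1-\chi(g_j)|^2<\infty\Big\},
$$
where $a_j\ge0$ and $g_j\in G$.
\item
Let $\xi=(\xi_k)_{k\ge1}$ be independent random variables, each taking countably many values in $G$. Let $\Xb_\xi$ be the tail boundary of the random walk $t+\xi_1+\dots+\xi_n$, where the law of the starting point $t$ is equivalent to Haar measure. The group $G$ acts on it by translating paths. We say that such systems are of {\em product type}.
\item
$\Xb$ is {\em weakly mixing} (WM) if its product with each ergodic probability preserving $G$-system is ergodic.
\item
$\Xb$ is {\em ergodic with isometric coefficients} (EIC) if every equivariant Borel map from $X$ to a separable metric space, on which $G$ acts continuously by isometries, is a.e. constant. It is {\em ergodic with reflexive coefficients} (ERC) if this holds for continuous linear isometric actions on separable reflexive Banach spaces.
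\end{enumerate}
\end{defn}

\begin{rmks}
\begin{enumerate}
\item
The properties WM and EIC are compared by Glasner and Weiss in \cite{GW}. They show, for arbitrary acting groups, that WM amounts to ergodicity with unitary coefficients. For abelian $G$, an ergodic system is WM iff $e(\Xb)$ is trivial (\cite{Glu}, \cite[Theorem 2.1]{GW}). For a single transformation $T$, a theorem of Keane shows that $e(T)$ decides which probability preserving transformations have an ergodic product with $T$ (see Section \ref{sec-mult}).
\item
Uncountable eigenvalue groups were found by Osikawa \cite{O}. The general theory was developed by Aaronson and Nadkarni \cite{AN} and by Host, M\'ela and Parreau \cite{HMP}. It is known from these works that every $H_2$-subgroup of $\T$ is an eigenvalue group. Whether every eigenvalue group is an $H_2$-group is stated as an open problem in the survey \cite{DS}.
\item
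A positive answer was known for special classes, notably systems of product type and rank one transformations \cite{CN}. The best general result that we know of is an approximation: if a compact set is disjoint from $e(T)$, then it is disjoint from some $H_2$-group containing $e(T)$ (see \cite{HMP}, \cite{DS}).
\item
Systems of product type are very special. They are approximately transitive, so that, for example, a transformation of positive entropy is never of product type \cite{CW1}.
\end{enumerate}
\end{rmks}

Section \ref{sec-main} contains the main result: {\em the eigenvalue groups of ergodic $G$-systems are exactly the $H_2$-groups}. We deduce it from a theorem which assigns to every ergodic system a system of product type with the same eigenvalues in every $A$.

That theorem is proved in Sections \ref{sec-chain} and \ref{sec-res}. We first encode the system by a random walk whose increments are nearest neighbour functions of an independent sequence. We then remove the remaining dependence by resampling the terms of this sequence.

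In Section \ref{sec-mult} we describe all possible classes of ergodic multipliers of a nonsingular transformation, and show that WM and EIC are both decided by an associated random series. In Section \ref{sec-T} we determine the subgroups of $\R$ which occur as Connes' invariant $T(M)$ of a factor with separable predual. The last section, which does not use the main theorem, shows that EIC and ERC are equivalent.

\section{Eigenvalue groups and $H_2$-groups}\label{sec-main}

\begin{thm}\label{H2}
A subgroup of $\hat G$ is the eigenvalue group of an ergodic $G$-system iff it is an $H_2$-group.
\end{thm}

\begin{thm}\label{product}
For every ergodic $G$-system $\Xb$ there is a sequence $\xi$ of independent random variables, each taking finitely many values in $G$, such that
$$
e(\Xb,A)=e(\Xb_\xi,A)
$$
for every Polish abelian group $A$.
\end{thm}

The proof of Theorem \ref{product} occupies the next two sections. Here we explain how it yields Theorem \ref{H2}.

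Recall the {\em Mackey range} of a cocycle (see \cite[Section 4.2]{Z}). Suppose that a second countable locally compact group $H$ acts ergodically on $(Y,\nu)$, preserving the measure class, and that $c:H\times Y\to G$ is a Borel cocycle. Translation of the second coordinate defines an action of $G$ on the space of ergodic components of the skew product $h(y,t)=(hy,t+c(h,y))$. The resulting $G$-system $\Xb_c$ is ergodic. An eigenfunction of $\Xb_c$ with eigenvalue $\chi$ is the same thing as an $H$-invariant function on $Y\times G$ of the form $\chi(t)-L(y)$. Hence
\begin{equation}\label{mackey}
\chi\in e(\Xb_c,A)\iff \chi\circ c\ \text{is a coboundary}.
\end{equation}

The system $\Xb_\xi$ is a Mackey range. Here $Y$ is the space of sequences of values of the $\xi_k$ with the product measure, two sequences $y,\tilde y$ lie in one orbit when they differ in finitely many places, and the cocycle is $\sum_k(y_k-\tilde y_k)$. In particular $\Xb_\xi$ is ergodic. Its eigenvalues are given by the following standard criterion, in which $\xi'$ is an independent copy of $\xi$.

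\begin{lem}\label{series}
A continuous homomorphism $\chi:G\to A$ belongs to $e(\Xb_\xi,A)$ iff the series $\sum_k\chi(\xi_k-\xi'_k)$ converges in probability.
\end{lem}

\begin{proof}
By \eqref{mackey}, $\chi$ is an eigenvalue iff there is a Borel map $L:Y\to A$ such that, off a null set,
$$
L(y)-L(\tilde y)=\sum_k\chi(y_k-\tilde y_k)
$$
whenever $y$ and $\tilde y$ differ in finitely many places.

If the series converges in probability, then its partial sums converge a.s. along a subsequence. Fixing a typical value of $\xi'$, we obtain such an $L$ as their limit.

Conversely, given $L$, choose maps $L_N$ depending only on the coordinates $k<N$, with $\E\|L-L_N\|\to0$. Let $J\subset[N,\infty)$ be a finite interval. Replacing $\xi_k$ by $\xi'_k$ for $k\in J$ changes neither $L_N$ nor the law of the sequence. Therefore
$$
\E\Big\|\sum_{k\in J}\chi(\xi_k-\xi'_k)\Big\|\le2\,\E\|L-L_N\|,
$$
and the partial sums are Cauchy in probability.
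\end{proof}

\begin{proof}[Proof of Theorem \ref{H2}]
Let $\chi\in\hat G$ and put
$$
r_k=\E\,\chi(\xi_k-\xi_k')=|\E\,\chi(\xi_k)|^2\in[0,1].
$$
For a finite interval $J$ we have
$$
\E\Big|1-\prod_{k\in J}\chi(\xi_k-\xi'_k)\Big|^2=2\Big(1-\prod_{k\in J}r_k\Big).
$$
So Lemma \ref{series} gives
\begin{equation}\label{rk}
\chi\in e(\Xb_\xi)\iff\sum_k(1-r_k)<\infty .
\end{equation}
Moreover
$$
2\sum_k(1-r_k)=\sum_k\sum_g\PP(\xi_k-\xi'_k=g)\,|1-\chi(g)|^2 .
$$
Thus $e(\Xb_\xi)$ is an $H_2$-group. By Theorem \ref{product}, so is $e(\Xb)$ for every ergodic $\Xb$.

For the converse, let $a_j$ and $g_j$ be given. Take independent Poisson variables $N_j$ with means $a_j$ and set $\xi_j=N_jg_j$. Then
$$
r_j=\exp\big(-a_j|1-\chi(g_j)|^2\big),
$$
and by \eqref{rk} the group $e(\Xb_\xi)$ is the prescribed $H_2$-group.
\end{proof}

\section{A Markov chain with independent states}\label{sec-chain}

Fix an ergodic $G$-system $\Xb$. In view of Lemma \ref{series}, we must find a sequence $\xi$ such that, for all $A$ and $\chi$, the series $\sum\chi(\xi_k-\xi'_k)$ converges in probability exactly when $\chi\in e(\Xb,A)$.

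For a Borel map $\phi:X\to A$, the map $g\mapsto\phi\circ T_g$ is continuous for convergence in measure. Hence a countable dense subgroup of $G$ acts ergodically, and the eigenvalue equation for the elements of this subgroup implies it for all of $G$. We may therefore assume, in this section and the next, that {\em $G$ is countable and discrete}.

Write $\dist(\rho,\rho')=\sup_B|\rho(B)-\rho'(B)|$ for the total variation distance between probability measures, and put $\ep_n=2^{-n}$. Let $\kappa_i$ be the uniform measures on a F{\o}lner sequence in $G$. For a measure $\eta$ on $X$ set
$$
M_i\eta=\sum_g\kappa_i(g)\,T_{-g}\eta .
$$

\begin{lem}\label{average}
If $\eta,\eta'\ll\mu$ are probability measures, then $\dist(M_i\eta,M_i\eta')\to0$.
\end{lem}

\begin{proof}
The $M_i$ are contractions of $L_1(\mu)$, viewed as a space of signed measures. By the F{\o}lner property they tend to zero on each element $T_h\theta-\theta$, with $h\in G$ and $\theta\in L_1(\mu)$. A bounded function which annihilates all these elements is invariant, hence constant. By the Hahn--Banach theorem their closed span contains $\eta-\eta'$.
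\end{proof}

Fix an increasing sequence of finite partitions $\Qcal_n$ generating $\Bcal$. We write $\Qcal(x)$ for the atom of a partition $\Qcal$ containing $x$, and we ignore null atoms. We are going to choose finite partitions $\Pcal_n$ and integers $i(n)\ge n$. Let $x_1,g_1,g_2,\dots$ be independent, where $x_1$ has law $\mu$ and $g_n$ has law $\kappa_{i(n)}$. Put
\begin{gather*}
S_n=g_1+\dots+g_{n-1},\qquad x_n=T_{-S_n}x_1,\qquad s_n=\Pcal_n(x_n),\\
W_n=\big(\Qcal_n(x_1),\,s_1,g_1,\dots,s_{n-1},g_{n-1}\big).
\end{gather*}
The variable $W_n$ takes finitely many values, and the law of $x_n$ is equivalent to $\mu$. Let $\tilde W_n$ be a variable which has the same conditional law as $W_n$ given $s_n$, and which is conditionally independent of $x_n$ given $s_n$. We require that
\begin{enumerate}
\item[(a)] the laws of $(W_n,x_n)$ and $(\tilde W_n,x_n)$ are at distance at most $\ep_n$;
\item[(b)] the law of $(s_n,x_{n+1})$ is at distance at most $\ep_n$ from the product of its marginals.
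\end{enumerate}

These conditions can be met inductively. Once the choices with index less than $n$ are made, $W_n$ and $x_n$ are defined. The distance in (a) equals
$$
\frac12\sum_w\E\,\big|\PP(W_n=w\mid x_n)-\PP(W_n=w\mid s_n)\big| .
$$
By the martingale convergence theorem it is at most $\ep_n$ if we take $\Pcal_n=\Qcal_m$ with $m$ large. Next let $\eta$ be the law of $x_n$, and let $\eta_s$ be its conditional law given $s_n=s$. The distance in (b) equals
$$
\sum_s\PP(s_n=s)\dist(M_{i(n)}\eta_s,M_{i(n)}\eta),
$$
and by Lemma \ref{average} it is at most $\ep_n$ when $i(n)$ is large.

\begin{defn}
Consider any process $(s_n,g_n)_{n\ge1}$ with $s_n\in\Pcal_n$ and $g_n\in G$. A homomorphism $\chi:G\to A$ is {\em compensated} for this process if there are maps $b_n:\Pcal_n\to A$ such that
$$
\chi(g_1+\dots+g_{n-1})+b_n(s_n)
$$
converges a.s. along some nonrandom subsequence.
\end{defn}

\begin{prop}\label{comp}
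A homomorphism $\chi:G\to A$ is an eigenvalue of $\Xb$ iff it is compensated for the process $(s_n,g_n)$ constructed above.
\end{prop}

\begin{proof}
1. Let $\phi$ be an eigenfunction, so that $\phi(x_1)=\chi(S_n)+\phi(x_n)$. Choose $\Qcal_n$-measurable maps $\phi_n$ with $\del_n=\int\|\phi-\phi_n\|\,d\mu\to0$. The variable $\phi_n(x_1)-\chi(S_n)$ is a function $h_n(W_n)$ of $W_n$, and
$$
\E\|\phi(x_n)-h_n(W_n)\|=\del_n .
$$
Since $\|\cdot\|\le1$, condition (a) gives
$$
\E\|\phi(x_n)-h_n(\tilde W_n)\|\le\del_n+\ep_n .
$$
Given $s_n=s$, the variables $\tilde W_n$ and $x_n$ are independent. So for each $s$ we can select a value $b_n(s)$ of $h_n$ in such a way that
$$
\E\|\phi(x_n)-b_n(s_n)\|\le\del_n+\ep_n .
$$
Then $\chi(S_n)+b_n(s_n)\to\phi(x_1)$ in probability, hence a.s. along a subsequence.

2. Suppose that $\chi$ is compensated by maps $b_n$, and let $n$ run through the corresponding subsequence. Put
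$$
\Phi_n(x,t)=\chi(t)+b_n\big(\Pcal_n(T_{-t}x)\big),\qquad x\in X,\ t\in G.
$$
For a.e. $x$ the sequence $\Phi_n(x,S_n)$ converges a.s. to a random variable $L_x$, which is a function of $g_1,g_2,\dots$.

Fix $k$. The law of $g_{k+1}+\dots+g_{n-1}$ has $\kappa_{i(n-1)}$ as a convolution factor, so it is asymptotically invariant under every translation. Hence, for each value of $(g_1,\dots,g_k)$, the distance between the conditional and the unconditional laws of $S_n$ tends to zero. It follows that $L_x$ is independent of $(g_1,\dots,g_k)$. As this holds for all $k$, the variable $L_x$ is a.s. equal to a constant $\phi(x)$. The map $\phi$ is measurable by Fubini's theorem.

Finally, for $h\in G$,
$$
\Phi_n(T_hx,S_n)=\chi(h)+\Phi_n(x,S_n-h),
$$
and the distance between the laws of $S_n-h$ and $S_n$ tends to zero. Taking limits in probability we get $\phi(T_hx)=\chi(h)+\phi(x)$ for a.e. $x$.
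\end{proof}

Let $p_n$ be the law of $s_n$. Let $q_n(s,s')$ be the conditional law of $g_n$ given $(s_n,s_{n+1})=(s,s')$; if this event is null, take the point mass at $0$. Define a second process $(s_n^*,g_n^*)$ as follows. The states $s^*_n$ are {\em independent}, with laws $p_n$. Given all the states, the $g^*_n$ are independent with laws $q_n(s^*_n,s^*_{n+1})$.

\begin{prop}\label{ideal}
A homomorphism $\chi:G\to A$ is an eigenvalue of $\Xb$ iff it is compensated for the process $(s^*_n,g^*_n)$.
\end{prop}

\begin{proof}
We claim that the laws of $(s_n,g_n)_{n\ge N}$ and $(s^*_n,g^*_n)_{n\ge N}$ are at distance at most $2\sum_{n\ge N}\ep_n$.

For $n\ge N$ put $U_n=(s_N,g_N,\dots,g_{n-1},s_n)$, define $U^*_n$ likewise, and let $d_n$ be the distance between their laws. Then $d_N=0$. Let $K_n(s)$ be the conditional law of $(g_n,s_{n+1})$ given $s_n=s$, and let $K^*_n(s)$ be its analogue for the second process. Both kernels give $g_n$ the same conditional law when $s_{n+1}$ is also known. Hence, by (b),
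$$
\sum_sp_n(s)\dist\big(K_n(s),K^*_n(s)\big)
=\dist\big(\operatorname{law}(s_n,s_{n+1}),\,p_n\times p_{n+1}\big)\le\ep_n .
$$

The law of $U^*_{n+1}$ is obtained from that of $U^*_n$ by appending a pair with law $K^*_n(s^*_n)$. For the first process, the pair $(g_n,s_{n+1})$ is a function of $x_n$ and $g_n$, and $g_n$ is independent of $(W_n,x_n)$. So by (a) the law of $U_{n+1}$ is within $\ep_n$ of the law obtained from $U_n$ by appending a pair with law $K_n(s_n)$. Together these facts give $d_{n+1}\le d_n+2\ep_n$, and the claim follows.

Now fix maps $b_n$ and a subsequence. The event that $\chi(g_1+\dots+g_{n-1})+b_n(s_n)$ converges along this subsequence depends only on $(s_n,g_n)_{n\ge N}$, for every $N$. By the claim it has the same probability for both processes. It remains to apply Proposition \ref{comp}.
\end{proof}

\section{Resampling}\label{sec-res}

We realize the second process on a product space. For each $n$ let $t_{n+1}$ be a random table with independent entries $t_{n+1}(s,s')$ of law $q_n(s,s')$, where $s\in\Pcal_n$ and $s'\in\Pcal_{n+1}$. Take the tables independent of one another and of the states. Put $\om_1=s^*_1$ and $\om_n=(s^*_n,t_n)$ for $n\ge2$. Then the $\om_n$ are independent, each takes finitely many values, and we may take
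$$
g^*_n=t_{n+1}(s^*_n,s^*_{n+1})=:c_n(s^*_n,\om_{n+1}).
$$
Regard $g_n^*$ and $S_n^*=g_1^*+\dots+g_{n-1}^*$ as functions of $\om=(\om_n)$. For sequences $\om,\tilde\om$ which differ in finitely many places, the sum
$$
c(\om,\tilde\om)=\sum_n\big(g^*_n(\om)-g^*_n(\tilde\om)\big)
$$
has finitely many nonzero terms, and $c$ is a cocycle.

Let $\om'$ be an independent copy of $\om$. For a finite set $I\subset\N$, let $\om^I$ be obtained from $\om$ by replacing $\om_k$ with $\om'_k$ for all $k\in I$. Put
$$
\Del_I=c(\om^I,\om).
$$
We can now define the sequence in Theorem \ref{product}:
\begin{center}
{\em the $\xi_k$ are independent, and $\xi_k$ has the law of $\Del_{\{k\}}$.}
\end{center}
This sequence does not depend on $A$ or on $\chi$.

The coordinate $\om_k$ enters only into $g^*_{k-1}$ and $g^*_k$. So $\Del_{\{k\}}$ is a function of $\om_{k-1},\om_k,\om'_k,\om_{k+1}$. Call $I$ {\em sparse} if any two of its elements differ by at least $3$. For sparse $I$ we have $\Del_I=\sum_{k\in I}\Del_{\{k\}}$, and the summands are independent. Thus
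\begin{equation}\label{sparse}
\text{for sparse }I,\quad \Del_I\ \text{ has the same law as }\ \sum_{k\in I}\xi_k .
\end{equation}
Every finite set splits into three sparse sets, according to residues modulo $3$.

\begin{prop}\label{resample}
The following conditions on a homomorphism $\chi:G\to A$ are equivalent.
\begin{enumerate}
\item $\chi$ is compensated for the process $(s^*_n,g^*_n)$.
\item The numbers $\gamma_N=\sup\{\E\|\chi(\Del_I)\|:I\subset[N,\infty)\ \text{finite}\}$ tend to zero.
\item The series $\sum_k\chi(\xi_k-\xi'_k)$ converges in probability.
\end{enumerate}
\end{prop}

\begin{proof}
(1) $\imp$ (2). Let $L(\om)$ be the limit of $\chi(S^*_n)+b_n(s^*_n)$ along the given subsequence. If $n>\max I$, then passing from $\om$ to $\om^I$ leaves $s^*_n$ unchanged and adds $\Del_I$ to $S^*_n$. Hence
$$
L(\om^I)-L(\om)=\chi(\Del_I)\quad\text{a.s.}
$$
Choose maps $L_N$ depending only on $\om_1,\dots,\om_{N-1}$, with $\E\|L-L_N\|\to0$. If $I\subset[N,\infty)$ then $L_N(\om^I)=L_N(\om)$. Since $\om^I$ has the same law as $\om$, we get $\gamma_N\le2\,\E\|L-L_N\|$.

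(2) $\imp$ (1). Put
$$
\om^{(n)}=(\om_1,\dots,\om_n,\om'_{n+1},\om'_{n+2},\dots),\qquad
F_n=\chi\big(c(\om^{(n)},\om')\big).
$$
For $m>n$ the difference $F_m-F_n=\chi(c(\om^{(m)},\om^{(n)}))$ has the same law as $\chi(\Del_{\{n+1,\dots,m\}})$. So $F_n$ is Cauchy in probability, and a subsequence converges a.s. By Fubini's theorem we can fix $\om'$ so that this subsequence converges for a.e. $\om$. But
$$
F_n=\chi\big(S^*_n(\om)\big)+\chi\big(c_n(s^*_n,\om'_{n+1})-S^*_{n+1}(\om')\big),
$$
and for fixed $\om'$ the last term is a function of $s^*_n$ alone. We take it as $b_n$.

(2) $\imp$ (3). Split a finite interval $J\subset[N,\infty)$ into three sparse sets, and apply \eqref{sparse} to both $\xi$ and $\xi'$. This gives
$$
\E\Big\|\sum_{k\in J}\chi(\xi_k-\xi'_k)\Big\|\le6\gamma_N .
$$

(3) $\imp$ (2). Let $\beta_N$ be the supremum of the left side of the last inequality over finite intervals $J\subset[N,\infty)$. Then $\beta_N\to0$.

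Let $I\subset[N,\infty)$ be sparse, and take such an interval $J\supset I$. By Fubini's theorem we can fix the values of $\xi_k$ for $k\in J\setminus I$, and of all the $\xi_k'$, without increasing the expectation. By \eqref{sparse}, this produces $a\in A$ with
$$
\E\|\chi(\Del_I)-a\|\le\beta_N .
$$
To see that $a$ is small, let $\hat\om$ be obtained from $\om$ by replacing the coordinates in $I$ with those of a third independent copy. In the identity
$$
c(\hat\om,\om)=c(\hat\om,\om^I)+c(\om^I,\om)
$$
each of the three terms has the law of $\Del_I$. Applying $\chi$ and comparing each term with $a$, we find $\|a\|\le3\beta_N$. Hence $\E\|\chi(\Del_I)\|\le4\beta_N$.

An arbitrary finite set $I\subset[N,\infty)$ is a disjoint union of sparse sets $I_0,I_1,I_2$, and
$$
\Del_I=c(\om^{I_0},\om)+c(\om^{I_0\cup I_1},\om^{I_0})+c(\om^I,\om^{I_0\cup I_1}).
$$
The three terms have the laws of $\Del_{I_0}$, $\Del_{I_1}$ and $\Del_{I_2}$ respectively. Therefore $\gamma_N\le12\beta_N$.
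\end{proof}

\begin{proof}[Proof of Theorem \ref{product}]
By Propositions \ref{ideal} and \ref{resample}, $\chi\in e(\Xb,A)$ iff $\sum\chi(\xi_k-\xi'_k)$ converges in probability. By Lemma \ref{series} this means that $\chi\in e(\Xb_\xi,A)$.
\end{proof}

\begin{rmk}
Encoding an action by a random walk whose increments depend on a finite state is an idea of Connes and Woods \cite{CW2}; see also Elliott and Giordano \cite{EG}. Replacing coordinates by independent copies is the device behind the Efron--Stein inequality \cite{ES}. The point of the argument above is that ergodicity allows the states to be made independent without changing any tail event. After that, only dependence between neighbours is left, and it costs a constant factor.
\end{rmk}

\section{Weak mixing, multipliers and cocycles}\label{sec-mult}

For abelian groups, isometric coefficients are the same thing as eigenvalues in Polish groups. We include the proof of this well known fact.

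\begin{lem}\label{EIC}
An ergodic $G$-system $\Xb$ is EIC iff $e(\Xb,A)=\{0\}$ for every $A$.
\end{lem}

\begin{proof}
An eigenfunction with eigenvalue $\chi\ne0$ is a nonconstant equivariant map to $A$, on which $G$ acts by translations.

Conversely, let $\phi$ be a nonconstant equivariant map to a separable isometric $G$-space $(Z,\rho)$, which we may take to be complete. Choose $z$ in the support of $\phi_*\mu$. The function $\rho(\phi(x),Gz)$ is invariant, and it takes arbitrarily small values on sets of positive measure. So it vanishes a.e., and $\phi$ maps into $\overline{Gz}$. This set is the completion of $G$ for the invariant pseudometric $\rho(gz,hz)$. It is therefore a Polish abelian group, on which $G$ acts by translations through $\chi(g)=gz$. As $\phi$ is not constant, $\chi\ne0$.
\end{proof}

Recall that WM is equivalent to the triviality of $e(\Xb)$. So Theorem \ref{product}, Lemma \ref{series} and \eqref{rk} give the following criterion.

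\begin{cor}
Let $\Xb$ be ergodic and let $\xi$ be as in Theorem \ref{product}.
\begin{enumerate}
\item $\Xb$ is WM iff $\sum_k\big(1-|\E\,\chi(\xi_k)|^2\big)=\infty$ for every nontrivial $\chi\in\hat G$.
\item $\Xb$ is EIC iff there is no nonzero continuous invariant pseudometric on $G$ in which the sums $\sum_{k\le n}(\xi_k-\xi_k')$ are Cauchy in probability.
\end{enumerate}
\end{cor}

Now take $G=\Z$. For an ergodic probability preserving transformation $S$, let $\sigma_S$ be its maximal spectral type on the orthogonal complement of the constants. Keane's theorem \cite[Theorem 2.7.1]{Aa} states that, for a conservative ergodic nonsingular $T$, the product $T\times S$ is ergodic iff $\sigma_S(e(T))=0$. We can thus list all the classes of multipliers that occur.

\begin{cor}
For every conservative ergodic nonsingular transformation $T$ there are $a_j\ge0$ and $n_j\in\Z$ such that, for every ergodic probability preserving $S$,
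$$
T\times S\ \text{is ergodic}\iff\sum_ja_j|1-\la^{n_j}|^2=\infty\ \text{ for $\sigma_S$-a.e. }\la .
$$
Conversely, every such series which diverges at some point of $\T$ corresponds in this way to some $T$.
\end{cor}

\begin{proof}
Combine Keane's theorem with Theorem \ref{H2}. For the converse, note that the only ergodic $\Z$-system which is not conservative is the translation on $\Z$, whose eigenvalue group is all of $\T$.
\end{proof}

By \eqref{mackey}, Theorem \ref{H2} applies equally to cocycles, with no restriction on the acting group.

\begin{cor}
Let $c$ be a Borel cocycle, with values in $G$, over an ergodic nonsingular action of any second countable locally compact group $H$. Then
$$
\{\chi\in\hat G:\chi\circ c\ \text{is a coboundary}\}
$$
is an $H_2$-group.
\end{cor}

Taking for $c$ the quotient map $H\to H/\overline{[H,H]}$, we see that the characters which are eigenvalues of an ergodic $H$-system always form an $H_2$-group. For non-abelian $H$, however, characters no longer determine the multipliers. By the proof of \cite[Theorem 1.2]{GW}, one has to consider all unitary representations.

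\begin{prob}
For a non-abelian group $H$, which classes of unitary representations arise as the class of those receiving a nonzero equivariant map from a given ergodic $H$-system?
\end{prob}

\section{Connes' invariant $T(M)$}\label{sec-T}

For a von Neumann factor $M$, Connes \cite{C} defined $T(M)$ as the group of those $t\in\R$ for which the modular automorphism $\sigma^\varphi_t$ is inner. It does not depend on the faithful normal state $\varphi$. He computed it for infinite tensor products of matrix algebras, where it is an $H_2$-group. An {\em ITPFI$_2$ factor} is an infinite tensor product of $2\times2$ matrix algebras with respect to a product state.

\begin{thm}
The following conditions on a subgroup $\Gamma\subset\R$ are equivalent.
\begin{enumerate}
\item $\Gamma=T(M)$ for some factor $M$ with separable predual.
\item $\Gamma=\{t\in\R:\sum_ja_j|1-e^{itg_j}|^2<\infty\}$ for some $a_j\ge0$ and $g_j\in\R$.
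\item $\Gamma=T(M)$ for some ITPFI$_2$ factor $M$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) $\imp$ (2). The flow of weights of $M$ is an ergodic $\R$-system, and $T(M)$ is its eigenvalue group (\cite{CT}; see also \cite[Chapter XII]{Ta}). Apply Theorem \ref{H2}.

(2) $\imp$ (3). Replacing $g_j$ by $|g_j|$ does not change $\Gamma$. The proof of Theorem \ref{H2} then exhibits $\Gamma$ as the eigenvalue group of the tail boundary flow of a sequence of compound Poisson distributions supported in $[0,\infty)$. By a theorem of Berendschot and Vaes \cite[Theorem 3.9]{BV}, every such flow is the flow of weights of an ITPFI$_2$ factor.

(3) $\imp$ (1) is clear.
\end{proof}

\section{Reflexive coefficients}

Glasner and Weiss ask in \cite[Problem 1.4]{GW} about the gap between isometric and unitary coefficients. We do not treat that problem here. We show instead that, for abelian groups, there is no gap between isometric and reflexive coefficients.

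\begin{thm}\label{refl}
A $G$-system is EIC iff it is ERC.
\end{thm}

We need two facts about weakly almost periodic (WAP) functions on a topological abelian group. By Grothendieck's criterion \cite{Gr}, a bounded continuous function $f$ is WAP iff
$$
\lim_p\lim_qf(x_p+y_q)=\lim_q\lim_pf(x_p+y_q)
$$
whenever both iterated limits exist. By a theorem of Shtern and Megrelishvili (\cite{Sh}, \cite{Me}), a WAP function can be written as $f(a)=\psi(\pi(a)v)$. Here $\pi$ is a strongly continuous representation by linear isometries of a reflexive Banach space $V$, and $v\in V$, $\psi\in V^*$.

\begin{lem}\label{stable}
Every $\sigma$-compact set $C\subset A$ is contained in a subgroup $A'$ which carries a complete separable group norm $N\ge\|\cdot\|$ such that $e^{-N}$ is WAP on $(A',N)$.
\end{lem}

\begin{proof}
Write $C=\bigcup_{l\ge1}K_l$ with $K_l$ compact and nonempty. For $j\ge0$ choose a finite $4^{-(l+j)}$-net $D_{l,j}$ in $K_l$. Give weight $l$ to the elements of $D_{l,0}$. For $j\ge1$, give weight $5\cdot2^{-(l+j)}$ to those elements of $D_{l,j}-D_{l,j-1}$ whose norm is at most $5\cdot4^{-(l+j)}$. List all these elements, with repetitions, as $a_1,a_2,\dots$, and let $w_i$ be their weights. Then
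$$
\|a_i\|\le w_i\qquad\text{and}\qquad\|a_i\|/w_i\to0 .
$$
Consider the Polish group
$$
E=\Big\{n\in\Z^\N:\ |n|_w:=\sum_iw_i|n_i|<\infty\Big\}
$$
and the continuous homomorphism $\Sigma:E\to A$ given by $\Sigma n=\sum_in_ia_i$. Let $A'=\Sigma(E)$, with the quotient norm
$$
N(a)=\inf\{|n|_w:\Sigma n=a\}.
$$
This norm is complete and separable, and $N\ge\|\cdot\|$. Each point of $K_l$ is a telescoping sum along its nearest points in the nets $D_{l,j}$, so $C\subset A'$.

The closed balls of $E$ are compact for coordinatewise convergence. Since $\|a_i\|/w_i\to0$, the map $\Sigma$ is continuous on each of them for this convergence. It follows that the infimum defining $N$ is attained, and that the closed $N$-balls are compact in $A$.

We claim that for $z,u_q\in A'$,
\begin{equation}\label{add}
\|u_q\|\to0\ \text{ and }\ N(u_q)\to\beta<\infty\quad\Longrightarrow\quad N(z+u_q)\to N(z)+\beta .
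\end{equation}
The upper bound is the triangle inequality. For the lower bound, choose $n^q$ with $\Sigma n^q=z+u_q$ and $|n^q|_w=N(z+u_q)$. Within any subsequence we may assume that $n^q\to n$ coordinatewise. Then $\Sigma n=z$ and $\Sigma(n^q-n)=u_q$. By dominated convergence, $|n^q|_w-|n^q-n|_w\to|n|_w$. Hence
$$
N(z+u_q)=|n|_w+|n^q-n|_w+o(1)\ge N(z)+N(u_q)+o(1),
$$
which proves \eqref{add}.

We now check Grothendieck's criterion for $e^{-N}$, passing to subsequences as needed. If $N(x_p)\to\infty$ or $N(y_q)\to\infty$, then both iterated limits are zero. Otherwise we may assume that $x_p\to x$ and $y_q\to y$ in $A$, with $x,y\in A'$, and that $N(x_p-x)\to\alpha$ and $N(y_q-y)\to\beta$. Two applications of \eqref{add} give
$$
\lim_p\lim_qN(x_p+y_q)=\lim_pN(x_p+y)+\beta=N(x+y)+\alpha+\beta .
$$
The other order gives the same value.
\end{proof}

\begin{proof}[Proof of Theorem \ref{refl}]
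Clearly EIC implies ERC, and ERC implies ergodicity. Suppose then that $\Xb$ is ergodic and not EIC. By Lemma \ref{EIC} it has an eigenvalue $\chi\ne0$ in some $A$, with an eigenfunction $\phi$.

Apply Lemma \ref{stable} to a $\sigma$-compact set which contains $\chi(G)$ and has full measure for $\phi_*\mu$. By the Lusin--Souslin theorem, $\phi$ and $\chi$ are Borel as maps into the Polish group $A'$. In particular the homomorphism $\chi:G\to A'$ is continuous.

Write $e^{-N(a)}=\psi(\pi(a)v)$ as above. Replacing $V$ by the closed span of the orbit of $v$, we may assume that it is separable. As $e^{-N(a)}<1$ for $a\ne0$, the map $a\mapsto\pi(a)v$ is injective. Therefore
$$
x\mapsto\pi(\phi(x))v
$$
is a nonconstant Borel map into $V$, equivariant for the representation $\pi\circ\chi$. So $\Xb$ is not ERC.
\end{proof}

\begin{rmk}
The norm $N$ is stable in the sense of Krivine and Maurey \cite{KM}. The link between stable metrics and reflexive representations is studied in \cite{BBF}, where it is also shown that the group $c_0$ is not reflexively representable. So in general one does have to refine the topology of $A$ in Lemma \ref{stable}. The lemma is an analogue for groups of the factorization theorem of \cite{DFJP}.
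\end{rmk}

\end{document}
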